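# A short proof of the Liouville theorem for the two-phase $p$-Laplace Bernoulli problem, including branch points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayrami and Fotouhi proved that a Lipschitz global solution of the two-phase $p$-Laplace Bernoulli problem with an interior two-phase point is a two-plane solution. We replace their quadratic improvement of flatness and their dichotomy arguments by two applications of the maximum principle. The two-phase point need not be interior. Consequently, the free boundaries of minimizers are regular near every two-phase point, including branch points.

## 1. Introduction

Fix $1<p<\infty$ and $\lambda_\pm>0$, and put $\Lambda=\lambda_+^p-\lambda_-^p$. Write $u^\pm=\max(\pm u,0)$ and $\Omega^\pm=\{\pm u>0\}$. We consider viscosity solutions of

$$
\begin{cases}
\Delta_pu=0&\text{in }\Omega^+\cup\Omega^-,\\
|\nabla u^+|^p-|\nabla u^-|^p=\Lambda,\quad |\nabla u^\pm|\ge\lambda_\pm&\text{on }\partial\Omega^+\cap\partial\Omega^-,\\
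|\nabla u^\pm|=\lambda_\pm&\text{on }\partial\Omega^\pm\setminus\partial\Omega^\mp .
\end{cases}\tag{1}
$$

Points of $\partial\Omega^+\cap\partial\Omega^-$ are *two-phase points*. Such a point is *interior* if $\{u=0\}$ has measure zero in a neighbourhood of it, and is a *branch point* otherwise. The *two-plane solutions* are

$$\alpha_\tau(x\cdot\nu)^+-\beta_\tau(x\cdot\nu)^-,\qquad \alpha_\tau=(\lambda_+^p+\tau)^{1/p},\quad \beta_\tau=(\lambda_-^p+\tau)^{1/p},$$

where $\tau\ge0$ and $|\nu|=1$.

**Theorem 1.** *Let $u$ be a Lipschitz viscosity solution of (1) in $\mathbb R^n$, and let $0$ be a two-phase point. Then $u$ is a two-plane solution.*

**Corollary 2.** *Let $u$ minimize*
$$\int_D|\nabla u|^p+(p-1)\lambda_+^p\chi_{\{u>0\}}+(p-1)\lambda_-^p\chi_{\{u<0\}}$$
*with given boundary values. Near every two-phase point in $D$, both $\partial\Omega^+$ and $\partial\Omega^-$ are $C^{1,\eta}$ graphs for every $\eta\in(0,\frac13)$.*

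### Previous results

For $p=2$, the Alt–Caffarelli–Friedman monotonicity formula [ACF] is available, and regularity at all two-phase points is due to De Philippis, Spolaor and Velichkov [DSV].

De Silva and Savin [DS] proved a Liouville theorem for nonlinear operators, including $\Delta_p$. In their problem the equation holds throughout the interior of $\{u\le0\}$, which is not the case in (1).

Bayrami and Fotouhi [BF2] adapted that method to (1). They proved Theorem 1 when $0$ is an interior two-phase point, and Corollary 2 at points where $\{u=0\}$ has lower density zero. They leave general branch points open. Their proof, the only one I know, uses:

- a free boundary Harnack inequality around quadratic polynomials;
- a quadratic improvement of flatness;
- a linear and a nonlinear dichotomy;
- a reverse improvement of flatness.

These steps show that $u$ is flat at all large scales. The ordinary improvement of flatness from [BF1] then finishes the proof.

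### What is new

We use none of the four steps, and we remove the interior and density hypotheses. There are two cases.

- If $|\nabla u^\pm|\le\lambda_\pm$ everywhere, the functions $u^\pm/\lambda_\pm-\operatorname{dist}(\cdot,\Omega^\pm)$ are $p$-subharmonic. It follows that a hyperplane separates the phases, and Hopf's lemma finishes the proof (Section 3).
- Otherwise, a two-point maximum principle with one explicit barrier shows that $u$ is flat at all large scales (Section 4). No regularity of the free boundary is needed.

In the second case we finish as in [BF2]. The appendix gives a short direct proof of this last step too. With it, Theorem 1 depends on no result from free boundary theory.

Several ideas are borrowed. The normalization by maximal slopes and Lemma 3 come from [DS]. The doubling of variables is a variant of the Ishii–Lions method [IL], which was applied to a different two-phase problem in [ATU]. Section 3 is inspired by the mean convexity of one-phase free boundaries [CJK] and by the distance-function proof of Frankel's theorem [PW]. The appendix uses the linearization of [D, DFS].

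## 2. Preliminaries

### $p$-harmonic functions

We use the following standard facts [Di, HKM]. The Dirichlet problem with continuous data is solvable in balls, and locally uniform limits of $p$-harmonic functions are $p$-harmonic. For some $\gamma>0$, a $p$-harmonic function $h$ in $B_R$ satisfies

$$[\nabla h]_{C^\gamma(B_{R/2})}\le CR^{-1-\gamma}\sup_{B_R}|h|.\tag{2}$$

Where $\nabla h\ne0$, the function $h$ is smooth and

$$\sum_{i<n}h_{\xi_i\xi_i}+(p-1)h_{\xi_n\xi_n}=0\tag{3}$$

for every orthonormal basis $(\xi_i)$ with $\xi_n$ parallel to $\nabla h$.

Call a continuous function *$p$-subharmonic* if no smooth $\psi$ touches it from above at a point where $\nabla\psi\neq0$ and $\Delta_p\psi<0$. By [JLM], such functions obey the comparison principle with $p$-harmonic functions.

### The free boundary conditions

Viscosity solutions are defined in [BF1, §3], and [BF2] uses the same definition. We only need test functions $Q=a\varphi^+-b\varphi^-$, where $a,b\ge0$ and $\varphi$ is smooth with $\varphi(x)=0$ and $m=|\nabla\varphi(x)|>0$. If $Q$ touches $u$ from below at $x$, the definition requires:

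- $ma\le\lambda_+$ if $x\in\partial\Omega^+\setminus\partial\Omega^-$;
- $mb\ge\lambda_-$ if $x\in\partial\Omega^-$;
- $m^p(a^p-b^p)\le\Lambda$ if $x$ is a two-phase point.

The conditions for touching from above are obtained by replacing $u$ with $-u$ and exchanging $\lambda_+$ and $\lambda_-$.

For $a,b>0$ put
$$u[a,b]=u^+/a-u^-/b.$$
The inequality $u[a,b]\ge\varphi$ is equivalent to $u\ge Q$. So whenever $u(x)=0$, $\varphi$ is smooth and $m=|\nabla\varphi(x)|>0$, we have:

**(F−)** If $u[a,b]-\varphi$ has a local minimum at $x$ and $ma>\lambda_+$, then $m^p(a^p-b^p)\le\Lambda$.

**(F+)** If $u[a,b]-\varphi$ has a local maximum at $x$ and $mb>\lambda_-$, then $m^p(a^p-b^p)\ge\Lambda$.

**(N)** If $x\in\partial\Omega^\pm$, $\varphi(x)=0$ and $u^\pm\le\varphi^+$ near $x$, then $m\ge\lambda_\pm$.

These conditions are invariant under rigid motions and under the rescalings $u_R(x)=u(Rx)/R$.

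### Two standard lemmas

**Lemma 3.** *Let $v$ be $1$-Lipschitz on $\mathbb R^n$ and $p$-harmonic in $\{v\ne0\}$. Suppose $\pm v(x_0)>0$ and $|\nabla v(x_0)|=1$. If $\ell$ is the affine function tangent to $v$ at $x_0$, then $v=\ell$ in the half-space $\{\pm\ell>0\}$.*

*Proof.* Let $e=\nabla\ell$. The subset of the half-space where $v=\ell$ and $\nabla v=e$ is nonempty and relatively closed. Near any of its points, $\partial_ev$ solves a linear uniformly elliptic equation and attains its maximum value $1$. By the strong maximum principle $\partial_ev=1$ nearby, and hence $\nabla v=e$. So the subset is also open. ∎

**Lemma 4 (Hopf).** *Let $z\ge0$ be continuous and $p$-harmonic in $\{z>0\}$. Let $\psi$ be smooth near $y$, with $\psi(y)=0$, $\nabla\psi\ne0$ and $\Delta_p\psi\le0$. Suppose that $z\le\psi^+$ near $y$, with strict inequality where $\psi>0$. Then $z\le\varphi^+$ near $y$ for some smooth $\varphi$ with $\varphi(y)=0$ and $\nabla\varphi(y)=b\nabla\psi(y)$, where $0<b<1$.*

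*Proof.* Take a small ball $B_r(c)\subset\{\psi>0\}$ with $y$ on its boundary. Put
$$A=\{r/2\le|x-c|\le r\},\qquad \zeta=|x-c|^{-K}-r^{-K}.$$
For large $K$, the linearization of $\Delta_p$ at $\psi$, applied to $\zeta$, is positive on $A$. So for small $\varepsilon>0$, the function $\varphi=\psi-\varepsilon\zeta$ satisfies $\Delta_p\varphi<0$ and $\nabla\varphi\ne0$ on $A$, and $\varphi\ge z\geq 0$ on $\partial A$.

Since $\varphi$ has no critical points, it is nonnegative on $A$. At a positive maximum of $z-\varphi$ on $A$ we would therefore have $z>0$, contradicting $\Delta_p\varphi<0$. Thus $z\le\varphi$ on $A$. Outside $B_r(c)$ we have $\varphi\ge\psi$. Finally, $\nabla\zeta(y)$ is a positive multiple of $\nabla\psi(y)$. ∎

### Normalization

From now on $u$ is as in Theorem 1. The Lipschitz constant of $u[\alpha_\tau,\beta_\tau]$ is continuous and strictly decreasing in $\tau$, and tends to $0$ as $\tau\to\infty$. Let $\theta$ be the least $\tau\ge0$ for which it is at most $1$, and put
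$$v=u[\alpha_\theta,\beta_\theta].$$

## 3. The case $\theta=0$: a hyperplane separates the phases

Here $v=u[\lambda_+,\lambda_-]$ is $1$-Lipschitz. Define
$$S_\pm=v^\pm-\operatorname{dist}(\cdot,\Omega^\pm).$$
Each $S_\pm$ is continuous and is $1$-Lipschitz both on $\Omega^\pm$ and on its complement, hence on $\mathbb R^n$. Also $S_\pm\le\pm v$, and $S_\pm(0)=0$ because $0$ is a two-phase point.

**Step 1: $S_\pm$ are $p$-subharmonic in $\mathbb R^n$.** By symmetry, consider $S_+$. Suppose $\psi$ touches $S_+$ from above at $x$, with $\nabla\psi(x)\ne0$ and $\Delta_p\psi(x)<0$. Then $x\notin\Omega^+$ and $|\nabla\psi(x)|\le1$.

Let $y\in\partial\Omega^+$ be a nearest point to $x$. For $y'$ near $y$,
$$S_+(y')\le S_+(y'+x-y)+|x-y|\le\psi(y'+x-y)+|x-y|=:\tilde\psi(y').$$
Thus $\tilde\psi(y)=0$, and $v^+\le\tilde\psi^+$ near $y$. The inequality is strict where $\tilde\psi>0$, because $\Delta_p\tilde\psi<0$ and $v$ is $p$-harmonic in $\Omega^+$. Lemma 4 gives $v^+\le\varphi^+$ near $y$, with $\varphi(y)=0$ and $0<|\nabla\varphi(y)|<1$. This contradicts (N).

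**Step 2: separation.** Let $h_R$ be $p$-harmonic in $B_R$ and equal to $v$ on $\partial B_R$. By comparison,
$$-|x|\le S_+\le h_R\le-S_-\le|x|.$$
By (2), a subsequence of $h_R$ converges as $R\to\infty$ to a linear function $\xi\cdot x$, with $|\xi|\le1$. Hence $S_\pm\le\pm\xi\cdot x$. Taking positive parts, we find a unit vector $e$ such that
$$v^\pm\le(e\cdot x)^\pm.$$

**Step 3: conclusion.** If $v^+<e\cdot x$ throughout $\{e\cdot x>0\}$, then Lemma 4 contradicts (N) at $0\in\partial\Omega^+$. So equality holds at some point of this half-space, and there $\nabla v=e$. By Lemma 3, $v=e\cdot x$ in the whole half-space. The same argument applies to $v^-$. This proves Theorem 1 when $\theta=0$. ∎

## 4. The case $\theta>0$: flatness at all large scales

The main point is that a nearly maximal slope at one pair of points forces a nearly maximal slope at every larger scale.

**Proposition 5.** *There is a constant $M$ such that the following holds for all $\tau<\theta$ close enough to $\theta$. Let $w=u[\alpha_\tau,\beta_\tau]$, and let $1+\delta$ be its Lipschitz constant. For every sufficiently large $R$ there are $x,y\in B_{MR}$ with*
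$$|x-y|=R,\qquad w(x)-w(y)\ge(1-M\delta)R.$$

*Proof.* The positive constants $c,C$, and those implicit in $O(\cdot)$, depend only on $n,p,\lambda_\pm,\theta$. We will fix a small $\mu\in(0,1)$ depending on the same quantities. Since $\delta\downarrow0$ as $\tau\uparrow\theta$, we may assume $\tau\ge\theta/2$ and $0<\delta\le\mu$. Write $\alpha=\alpha_\tau$ and $\beta=\beta_\tau$, so that $\alpha\ge\lambda_++c$ and $\beta\ge\lambda_-+c$.

Choose $x_0,y_0$ with $w(x_0)-w(y_0)>|x_0-y_0|$, and let $R\ge|x_0|+|y_0|$. Replacing $u$ with $u(x_0+R\,\cdot)/R$, we may assume $x_0=0$, $R=1$ and $|y_0|\le1$. (This proof does not use $u(0)=0$.)

**The barrier.** For $s>t$ put $\rho=s-t$ and
$$g(s,t)=2\rho^{3/2}+s^+t^-\rho^{-1/2},$$
and let $g(s,s)=0$. Direct differentiation gives:

- **(g1)** $0\le g\le3\rho^{3/2}$ and $|g_s|+|g_t|\le C\sqrt\rho$.
- **(g2)** If $st\ne0$, then $g_{ss},\,g_{tt}\ge\frac32\rho^{-1/2}-\rho^{-1/2}=\frac12\rho^{-1/2}$.
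- **(g3)** As $s$ increases through $0$, $g_s$ jumps up by $\sqrt\rho$. As $t$ increases through $0$, $g_t$ jumps up by $\sqrt\rho$.

Let $f=u[\alpha^{p+1},\beta^{p+1}]$. These weights are chosen for the following reason. For bounded $k_\pm$ we have $w+\delta(k_+f^+-k_-f^-)=u[a,b]$, where
$$a=\frac{\alpha}{1+\delta k_+\alpha^{-p}},\qquad b=\frac{\beta}{1+\delta k_-\beta^{-p}},$$
and therefore
$$a^p-b^p=\Lambda-p\delta(k_+-k_-)+O\big(\delta^2(k_+^2+k_-^2)\big).\tag{4}$$

On the closed set $\{(x,y):|x-y|\le1,\ u(x)\ge u(y)\}$ consider
$$Z(x,y)=|x-y|-\big(w(x)-w(y)\big)-\delta\,g\big(f(x),f(y)\big)+\mu\delta|x|^2.$$
We have $Z(0,y_0)<0$, and $Z\to\infty$ as $|x|\to\infty$. So $Z$ attains a negative minimum at some $(x,y)$. Put
$$r=|x-y|,\qquad s=f(x),\qquad t=f(y),\qquad\rho=s-t.$$

Since $Z<0$, we have $\rho>0$ and hence $r>0$. Moreover $\rho$ is comparable to $w(x)-w(y)$, which is at most $(1+\delta)r\le2$. By (g1),
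$$r+\mu\delta|x|^2<w(x)-w(y)+C\delta\rho.$$
It follows that
$$cr\le\rho\le Cr,\qquad \mu|x|^2\le Cr,\qquad w(x)-w(y)\ge(1-C\delta)r.\tag{5}$$

So it suffices to prove that $r=1$. Suppose $r<1$. Then $(x,y)$ is an unconstrained local minimum of $Z$. Put $e=(x-y)/r$ and $P=e+2\mu\delta x$. By (5),
$$|P-e|\le C\delta\sqrt{\mu\rho}.\tag{6}$$
We reach a contradiction in each of three cases.

**Case 1: $u(x)=0$.** By (g1) and (g3), there are $k_\pm=O(\sqrt\rho)$ with $k_+-k_-=\frac12\sqrt\rho$ such that
$$g(s',t)-g(0,t)\ge k_+(s')^+-k_-(s')^-\quad\text{for small }|s'|.$$
Keep $y$ fixed, and let $a,b$ be as in (4). By the minimality of $Z$, the function
$$x'\mapsto u[a,b](x')-\big(|x'-y|+\mu\delta|x'|^2\big)$$
has a local maximum at $x$. For small $\mu$ we have $|P|b>\lambda_-$. Then (F+), (4) and (6) give
$$\Lambda\le|P|^p(a^p-b^p)\le\Lambda-\tfrac p2\delta\sqrt\rho+C\delta\sqrt{\mu\rho}.$$
This is false for small $\mu$.

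**Case 2: $u(y)=0$.** Choose $k_\pm$ in the same way for $g(s,\cdot)$, and let $a,b$ correspond to $-k_\pm$ in (4). Keeping $x$ fixed, we see that $y'\mapsto u[a,b](y')+|x-y'|$ has a local minimum at $y$. For small $\mu$ we have $a>\lambda_+$, so (F−) gives
$$\Lambda\ge a^p-b^p\ge\Lambda+\tfrac p2\delta\sqrt\rho-C\delta^2\rho.$$
This is also false for small $\mu$.

**Case 3: $u(x)\ne0$ and $u(y)\neq0$.** Near each of the two points, $f$ is $p$-harmonic and $w$ equals $\alpha^pf$ or $\beta^pf$. So locally
$$Z=|x-y|-\Phi\big(f(x),f(y)\big)+\mu\delta|x|^2,$$
where $\Phi-\delta g$ is linear and $\Phi_s,\,-\Phi_t\in[c,C]$. The first-order conditions are
$$\Phi_s\nabla f(x)=P,\qquad-\Phi_t\nabla f(y)=e.$$
In particular $|\nabla f(x)|,|\nabla f(y)|\ge c$, and $f$ is smooth near both points.

Take an orthonormal basis $(\zeta_i)$ with $\zeta_n=e$. Rotate it to a basis $(\xi_i)$ with $\xi_n=P/|P|$ and $|\xi_i-\zeta_i|\le2|P-e|$.

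The Hessian of $|\cdot|$ at $x-y$ is $(I-e\otimes e)/r$. On each of the vectors $\xi_i-\zeta_i$, $\xi_n$ and $\zeta_n$, this quadratic form is at most $4|P-e|^2/r\le C\mu\delta$. Differentiating $Z$ twice in the directions $(\xi_i,\zeta_i)$ for $i<n$, $(\xi_n,0)$ and $(0,\zeta_n)$, we get
$$
\begin{aligned}
0&\le C\mu\delta-\Phi_sf_{\xi_i\xi_i}(x)-\Phi_tf_{\zeta_i\zeta_i}(y)\qquad(i<n),\\
0&\le C\mu\delta-\Phi_sf_{\xi_n\xi_n}(x)-\delta g_{ss}|\nabla f(x)|^2,\\
0&\le C\mu\delta-\Phi_tf_{\zeta_n\zeta_n}(y)-\delta g_{tt}|\nabla f(y)|^2.
\end{aligned}
$$
Multiply the last two inequalities by $p-1$ and add all of them. By (3), the second derivatives of $f$ cancel. By (g2) we obtain
$$0\le C\mu\delta-c\delta\rho^{-1/2}.$$
Since $\rho\le C$, this is false for small $\mu$. ∎

**Proposition 6.** *If $R_k\to\infty$ and $v(R_kx)/R_k\to V(x)$ locally uniformly, then $V$ is linear and $|\nabla V|=1$.*

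*Proof.* The function $V$ is $1$-Lipschitz, is $p$-harmonic in $\{V\ne0\}$, and vanishes at $0$. Apply Proposition 5 with $R=R_k$. Let $k\to\infty$, and then let $\tau\uparrow\theta$. By compactness there are $x,y\in\overline{B_M}$ with
$$V(x)-V(y)=|x-y|=1.$$
So $V$ has slope $1$ along the segment from $y$ to $x$. In particular $|\nabla V|=1$ at some point where $V\ne0$. By symmetry we may assume that $V>0$ there.

By Lemma 3, after a rigid motion, $V=x_n$ in $\{x_n\ge0\}$. The Lipschitz bound gives $V\ge x_n$ everywhere. If equality holds at a point with $x_n<0$, then Lemma 3 gives $V\equiv x_n$, and we are done.

Otherwise Lemma 4 applies with $z=V^-$ and $\psi=-x_n$. It gives $b_0\in(0,1)$ such that $V\ge b_0x_n-C|x|^2$ for $x$ near $0$ with $x_n\le0$. Fix $b\in(b_0,1)$, and take $a<1$ with $a\alpha_\theta>\lambda_+$. Near $0$,
$$V[a,b]\ge x_n+c|x_n|-C'|x|^2$$
for some $c,C'>0$. Put $\varphi=x_n+Kx_n^2-(C'+1)|x|^2$, with $K$ so large that $\Delta_p\varphi>0$ near $0$. Then $V[a,b]-\varphi$ has a strict local minimum at $0$.

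Let $u_k$ be the rescaled solutions in the new coordinates. The functions $u_k[a\alpha_\theta,b\beta_\theta]-\varphi$ have local minima at points $x_k\to0$. Since $\Delta_p\varphi>0$, we must have $u_k(x_k)=0$. Applying (F−) and letting $k\to\infty$ gives
$$(a\alpha_\theta)^p-(b\beta_\theta)^p\le\Lambda=\alpha_\theta^p-\beta_\theta^p.$$
Letting $a\uparrow1$ contradicts $b<1$. ∎

## 5. End of the proofs

**Proof of Theorem 1 for $\theta>0$.** Let
$$E(R)=\min_H\|u_R-H\|_{L^\infty(B_1)},$$
where $H$ ranges over the two-plane solutions. By Proposition 6 and the Arzelà–Ascoli theorem, $E(R)\to0$ as $R\to\infty$.

The appendix shows directly that $u$ is then a two-plane solution. Alternatively, as in [BF2], one can quote the ordinary improvement of flatness [BF1, Theorem 4.1]:

> For each $L$ there are $\varepsilon_0>0$ and $\kappa\in(0,1)$ with the following property. Let $u$ be a viscosity solution in $B_1$ with a two-phase point at $0$. Suppose $\|u-H\|_{L^\infty(B_1)}=\varepsilon\le\varepsilon_0$ for a two-plane solution $H$ with slopes at most $L$. Then $\|u_\kappa-H'\|_{L^\infty(B_1)}\le\kappa^{1/4}\varepsilon$ for some two-plane solution $H'$.

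For all large $R$ this gives $E(R)\le E(\kappa^{-j}R)$, which tends to $0$ as $j\to\infty$. So $u$ agrees with a two-plane solution in every large ball. ∎

**Proof of Corollary 2.** The deduction is that of [BF2]. It uses the following facts about minimizers from [BF1].

1. They are locally Lipschitz viscosity solutions (Theorems 1.2 and 2.1, Lemma 3.1).
2. Their blow-up limits are minimizers (Proposition 2.5).
3. The mean of $(u^\pm)^p$ over any ball $B_r(x)\Subset D$ with $x\in\overline{\Omega^\pm}$ is at least $cr^p$ (Proposition 2.2).
4. If $0$ is a two-phase point and $u$ is close enough in $L^\infty(B_1)$ to a given two-plane solution, then $\partial\Omega^\pm$ are $C^{1,\eta}$ graphs near $0$ for all $\eta\in(0,\frac13)$ (Theorem 1.1).

By the first two facts, a blow-up at a two-phase point is a Lipschitz global viscosity solution. The bound in the third fact passes to the limit, so $0$ is a two-phase point of the blow-up. By Theorem 1 the blow-up is a two-plane solution. The fourth fact therefore applies to a suitable rescaling of $u$. ∎

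## Appendix. A direct proof of the last step

Assume $\theta>0$, and write $\alpha=\alpha_\theta$, $\beta=\beta_\theta$. Suppose that $u$ is not a two-plane solution. Then $E(R)>0$ for large $R$. Since $E(R)\to0$, we can choose $R_k\to\infty$ such that $E(R)\le2\varepsilon_k$ for all $R\ge R_k$, where $\varepsilon_k=E(R_k)$.

Let $u_k=u_{R_k}$, rotated so that its best two-plane approximation has normal $e_n$. By Proposition 6, the parameter $\tau_k$ of this approximation tends to $\theta$. Write
$$w_k:=u_k[\alpha_{\tau_k},\beta_{\tau_k}]=x_n+\varepsilon_k\phi_k.$$

**Step 1: linearization.** The best approximations of $u_k$ in $B_{2^j}$ and $B_{2^{j+1}}$, $j\geq 0$, differ by at most $6\varepsilon_k|x|$. Summing over $j$ gives $|\phi_k|\le C(1+|x|)^{3/2}$.

Locally in $\{x_n\ne0\}$, (2) shows that $\nabla w_k\to e_n$ in a Hölder norm. By (3) and Schauder estimates, a subsequence of $\phi_k$ converges locally uniformly there to a solution $\phi$ of
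$$\mathcal L\phi:=\Delta\phi+(p-2)\partial_{nn}\phi=0.$$

Let $\sigma(s)=\alpha^{-p}$ for $s\geq0$ and $\sigma(s)=\beta^{-p}$ for $s<0$. In $\{x_n\neq0\}$ there is a unique decomposition
$$\phi=\phi_{\rm e}+\sigma(x_n)\phi_{\rm o},$$
with $\phi_{\rm e}$ even and $\phi_{\rm o}$ odd in $x_n$.

A dilation of $x_n$ turns $\mathcal L$ into the Laplacian. Let $U$ be any ball centred at $0$ in the dilated coordinates. Let $F$ and $G$ be the Poisson integrals in $U$ of the bounded data $\phi_{\rm e}$ and $\phi_{\rm o}$. Then $F$ is even and $G$ is odd in $x_n$.

**Step 2: $\phi_k\to F+\sigma(x_n)G$ locally uniformly in $U$.** Define the upper semicontinuous function
$$\phi^*(x)=\limsup_{k\to\infty,\ x'\to x}\phi_k(x').$$
By symmetry it suffices to prove $\phi^*\le F+\sigma G$.

Let $q$ be the Poisson integral of $|x_n|^{-1/2}$ plus $C-|x|^2$, with $C$ so large that $q\ge|x_n|$ in $U$. Then $q$ is even in $x_n$, $\mathcal Lq<0$, and $q\to\infty$ at $\partial U\cap\{x_n=0\}$. For $\eta>0$ put
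$$T=F+\sigma G+\eta(q-|x_n|).$$
We have $\limsup(\phi^*-T)\le0$ at $\partial U$. If $\phi^*-T$ is positive somewhere, it therefore attains its maximum at some $\bar x\in U$. Since $\mathcal LT<0=\mathcal L\phi$ off the hyperplane, $\bar x_n=0$.

Put
$$k_+=\alpha^{-p}\partial_nG(\bar x)-\tfrac\eta2,\qquad k_-=\beta^{-p}\partial_nG(\bar x)+\tfrac\eta2,$$
$$K(s)=k_+s^+-k_-s^-,\qquad S=F+\eta q+|x-\bar x|^4.$$
Near $\bar x$ we have $\sigma G-\eta|x_n|\le K(x_n)$, with equality at $\bar x$. So $\phi^*-K(x_n)-S$ has a strict local maximum at $\bar x$.

Along a subsequence, $\phi_k-K(w_k)-S$ then has local maxima at points $x_k\to\bar x$. Equivalently, $u_k[a_k,b_k]-(x_n+\varepsilon_kS)$ has a local maximum at $x_k$, where
$$a_k=\frac{\alpha_{\tau_k}}{1-\varepsilon_kk_+},\qquad b_k=\frac{\beta_{\tau_k}}{1-\varepsilon_kk_-}.$$
At $x_k$ we have $\Delta_p(x_n+\varepsilon_kS)=\varepsilon_k\mathcal LS+O(\varepsilon_k^2)<0$, so $u_k(x_k)=0$. Since $\partial_nS(\bar x)=0$, the gradient of $x_n+\varepsilon_kS$ at $x_k$ has length $1+o(\varepsilon_k)$. As $b_k\to\beta>\lambda_-$, (F+) gives
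$$\Lambda\le a_k^p-b_k^p+o(\varepsilon_k)=\Lambda-\tfrac p2\eta(\alpha^p+\beta^p)\varepsilon_k+o(\varepsilon_k).$$
This is false for large $k$. Hence $\phi^*\le T$, and we let $\eta\to0$.

**Step 3: conclusion.** By Step 2, $\phi_{\rm e}=F$ and $\phi_{\rm o}=G$ in $U\setminus\{x_n=0\}$. Since $U$ is arbitrary, both extend to entire solutions of $\mathcal Lh=0$ with subquadratic growth. They are therefore affine. As $\phi_k(0)=0$, we get
$$\phi_k\to\xi\cdot x+m\,\sigma(x_n)x_n\quad\text{uniformly in }B_1,$$
for some $\xi\perp e_n$ and $m\in\mathbb R$.

Put $\tau_k'=\tau_k+pm\varepsilon_k$, which is positive for large $k$. Uniformly in $B_1$,
$$u_k[\alpha_{\tau_k'},\beta_{\tau_k'}]=w_k-\varepsilon_km\,\sigma(w_k)w_k+o(\varepsilon_k)=(e_n+\varepsilon_k\xi)\cdot x+o(\varepsilon_k).$$
Since $|e_n+\varepsilon_k\xi|=1+O(\varepsilon_k^2)$, this says that $E(R_k)=o(\varepsilon_k)$, a contradiction. ∎

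## References

[ACF] H. W. Alt, L. A. Caffarelli, A. Friedman, *Variational problems with two phases and their free boundaries*, Trans. Amer. Math. Soc. 282 (1984), 431–461.

[ATU] D. J. Araújo, E. V. Teixeira, J. M. Urbano, *On a two-phase free boundary problem ruled by the infinity Laplacian*, arXiv:1812.04782.

[BF1] M. Bayrami, M. Fotouhi, *Regularity in the two-phase Bernoulli problem for the $p$-Laplace operator*, Calc. Var. Partial Differential Equations 63 (2024), Art. 183; arXiv:2301.11775.

[BF2] M. Bayrami, M. Fotouhi, *Global minimizers of the two-phase Bernoulli problem with the $p$-Laplace operator*, arXiv:2306.04656.

[CJK] L. A. Caffarelli, D. Jerison, C. E. Kenig, *Global energy minimizers for free boundary problems and full regularity in three dimensions*, Contemp. Math. 350 (2004), 83–97.

[D] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011), 223–238.

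[DFS] D. De Silva, F. Ferrari, S. Salsa, *Two-phase problems with distributed sources: regularity of the free boundary*, Anal. PDE 7 (2014), 267–310.

[Di] E. DiBenedetto, *$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations*, Nonlinear Anal. 7 (1983), 827–850.

[DS] D. De Silva, O. Savin, *Global solutions to nonlinear two-phase free boundary problems*, Comm. Pure Appl. Math. 72 (2019), 2031–2062.

[DSV] G. De Philippis, L. Spolaor, B. Velichkov, *Regularity of the free boundary for the two-phase Bernoulli problem*, Invent. Math. 225 (2021), 347–394.

[HKM] J. Heinonen, T. Kilpeläinen, O. Martio, *Nonlinear Potential Theory of Degenerate Elliptic Equations*, Oxford University Press, 1993.

[IL] H. Ishii, P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[JLM] P. Juutinen, P. Lindqvist, J. J. Manfredi, *On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation*, SIAM J. Math. Anal. 33 (2001), 699–717.

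[PW] P. Petersen, F. Wilhelm, *On Frankel's theorem*, Canad. Math. Bull. 46 (2003), 130–139.
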